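# OPTIMAL EIGENVALUES FOR LAPLACIANS ON SHELLS OF GIVEN THICKNESS, WITHOUT CONVEXITY

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that a bounded domain in $\mathbb R^3$ whose inner and outer boundaries are a distance $d$ apart has fundamental Dirichlet eigenvalue at most $\pi^2/d^2$, with equality only for round shells. In every higher dimension the round shell is the unique maximizer when the thickness and the inradius of the hole are given. Nothing is assumed about the convexity, genus, or smoothness of the boundary, or about the size of $d$.

We also show that in $\mathbb R^5$ and above the inradius cannot be replaced by the surface area.

## I. Introduction

A particle confined to a thin layer of thickness $d$ along a closed hypersurface $\Omega\subset\mathbb R^{\nu+1}$ has ground-state energy $\lambda_1$ equal to $\pi^2/d^2$ plus a correction due to curvature. This article is concerned with the shapes that make $\lambda_1$ as large as possible, whether or not the layer is thin. The starting point is Theorem 1 of Exner, Harrell, and Loss [ExHaLo], which has two parts:

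1. For $\nu=1$, if the length of $\Omega$ and the thickness are given, the circular annulus is the unique maximizer.

2. For $\nu=2$, if the outer edge $\Omega$ is *convex*, and its area and the volume of the layer are given, the round shell is the unique maximizer.

These belong to a line of results going back to Hersch [Her]. The most general one we know of in higher dimensions is:

3. (Anoop, Bobkov, Ghosh, and Pochinka [ABGP]). A domain between two *convex* hypersurfaces has $\lambda_1$ no larger than that of a round shell with the same outer area and inner mean width, provided its volume is at least that of the shell.

We shall dispense with convexity altogether. Statement 1 turns out to hold for all closed surfaces in $\mathbb R^3$, and indeed for arbitrary domains of thickness $d$. This implies statement 2 and identifies exactly the surfaces to which it extends. There is an equally sharp theorem in all higher dimensions, with size measured by the inradius of the hole.

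It was conjectured in [ExHaLo] that the theorem of that paper fails for $\nu>2$. With area and thickness fixed, we confirm this for $\nu\ge4$. For $\nu=3$ we obtain a bound but do not decide the question. Two neighboring problems are not treated here: the operator $-d^2/ds^2+g\kappa^2$ of [ExHaLo], whose critical case $g=1$ is settled in [Sur], and bound states in unbounded layers [DuExKr], [QL].

Instead of constructing trial functions, we use the ground state as a weight in geometric minimization problems. Weighted geodesics were used in this way by Fischer-Colbrie [Fis] and Shen and Ye [ShYe]; see also [Jin]. Weighted hypersurfaces of prescribed mean curvature come from Gromov [Gro] and Chodosh and Li [ChLi]. The closest earlier results of this type are the spectral width estimates for Riemannian bands in [HKKZ] and [ChSu]. Our three-dimensional inequality is a Euclidean counterpart of those estimates and of the diameter bound in [ShYe]. We have not found its equality case or the higher-dimensional theorem in the literature.

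Section II states the main theorem and proves it in $\mathbb R^3$. Section III reduces the general problem to a Schrödinger operator on a single hypersurface, which is analyzed in Section IV. The final section returns to the area constraint.

## II. An isoperimetric spectral theorem for shells of given thickness

An *annular domain* will be a connected set $D=U\setminus K\subset\mathbb R^{\nu+1}$, where $U$ is bounded and open and $K\subset U$ is compact and nonempty. Its *edges* are $\Gamma_0=\partial K$ and $\Gamma_1=\partial U$, and its *thickness* is $d=\operatorname{dist}(\Gamma_0,\Gamma_1)$. We put $r=\operatorname{dist}(\cdot,K)$, so that $\{0<r<d\}\subset D$.

The domains of [ExHaLo] are a special case, which we call *parallel layers*. Such a layer is a one-sided $d$-neighborhood of a closed connected $C^2$ hypersurface $\Omega$, carrying global Fermi coordinates.

For a hypersurface with principal curvatures $\kappa_j$, taken positive on spheres, let $H=\sum\kappa_j$, $|A|^2=\sum\kappa_j^2$, and
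$$q=\tfrac14H^2-\tfrac12|A|^2 .$$
This is the effective potential of [ExHaLo], whose Corollary 3 states that in a parallel layer
$$\lambda_1\ge\pi^2/d^2+\inf q, \tag{2.1}$$
with $q$ computed on the hypersurfaces parallel to $\Omega$. For $\nu=2$ we have $q=-(\kappa_1-\kappa_2)^2/4\le0$.

Set $c=\nu(\nu-2)/4$. The fundamental eigenvalue $\Lambda(R,d)$ of the round shell $\{R<|x|<R+d\}$ is the lowest Dirichlet eigenvalue of $-d^2/dt^2+c(R+t)^{-2}$ on $(0,d)$.

**Theorem 1:** *Let $D$ be an annular domain of thickness $d$.*

*a) If $\nu=2$, then $\lambda_1(D)\le\pi^2/d^2$. Equality holds if and only if $D=\{R<|x-x_0|<R+d\}$ for some $x_0$ and some $R\ge0$.*

*b) If $\nu\ge3$ and $K$ contains a ball of radius $R>0$, then $\lambda_1(D)\le\Lambda(R,d)$. Equality holds if and only if $D$ is a round shell of inner radius $R$.*

*Remark.* For a parallel layer in $\mathbb R^3$, trial functions of $r$ alone give the bound in a) precisely when $(\int_\Omega H)^2\ge8\pi\chi(\Omega)|\Omega|$, where $\chi$ is the Euler characteristic. This condition fails for some embedded spheres [DHMT], so a different method is needed.

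*Proof of a).* Scale so that $d=\pi$. Round shells have the ground state $\sin(|x|-R)/|x|$, with eigenvalue $1$. It therefore suffices to assume $\lambda_1\ge1$ and prove that $D$ is a round shell. Let $u$ be the ground state of $D$, which is smooth, positive, and bounded, and put $w=\log u$.

**Lemma 2:** *Let $\beta$ be a smooth local solution of $|\nabla\beta|=u^2$, and put $T=u^{-2}\nabla\beta$ and $h=u^{-2}\Delta\beta$. Then*
$$\partial_Th+\tfrac12h^2=-2\lambda_1+2q-2|\nabla_\parallel w|^2,$$
*where $q$ and the tangential gradient $\nabla_\parallel$ refer to the level surfaces of $\beta$.*

*Proof of Lemma 2.* We have $h=H+2w_T$ and $\nabla^2\beta(T,\cdot)=2u^2\nabla w$. Dividing the identity $\frac12\Delta|\nabla\beta|^2=|\nabla^2\beta|^2+\nabla\beta\cdot\nabla\Delta\beta$ by $u^4$ gives
$$-2\lambda_1+6|\nabla w|^2=|A|^2+4w_T^2+8|\nabla_\parallel w|^2+\partial_Th+2hw_T .$$
Now substitute $2w_T^2-2hw_T=\frac12H^2-\frac12h^2$. ∎

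We continue with the proof of a). Call $\int u^2\,ds$ the *cost* of a path. Geodesics will be those of the metric $u^4dx^2$, while length will always be Euclidean.

Consider a geodesic of length $s$ from $p$ to $x$ containing no point conjugate to $p$. Inverting $\exp_p$ along it, we obtain a function $\beta$, smooth away from $p$, which gives the cost of the neighboring geodesics from $p$. The Gauss lemma gives $|\nabla\beta|=u^2$, and Lemma 2 gives $h'\le-2-h^2/2$ along the geodesic. Thus $\operatorname{arccot}(h/2)\in(0,\pi)$ increases at a rate of at least $1$, and
$$s<\pi,\qquad \Delta\beta(x)\le2u(x)^2\cot s. \tag{2.2}$$

For $i=0,1$, let $b_i(x)$ be the infimum of the costs of rectifiable paths from $x$ to $\Gamma_i$ which lie in $D$ except for their final point. These functions are finite, positive, and locally Lipschitz, with $|\nabla b_i|\le u^2$. Their sum $m=b_0+b_1$ is the infimal cost of crossing $D$ by way of $x$. Every crossing meets the compact set $\{r=\pi/2\}$, so $m$ attains its minimum $m_0$. All minimum points lie in the open set
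$$G=\{b_0<m_0,\ b_1<m_0\}.$$

Fix $x\in G$. As in the proof of the Hopf–Rinow theorem, minimizing $b_i$ on small geodesic spheres produces a geodesic $\gamma_i$ from $x$ along which $b_i$ decreases by exactly the cost incurred. It can be prolonged with this property whenever it has an endpoint in $D$, and we take it to be maximal. Each of its compact arcs is part of a longer minimizing arc, and so contains no pair of conjugate points. By (2.2), $\gamma_i$ has length $\ell_i\le\pi$, and it therefore ends on $\partial D$.

In fact it ends on $\Gamma_i$. Otherwise $b_{1-i}\to0$ along $\gamma_i$, while $b_i\le b_i(x)<m_0$ there, contradicting $m\ge m_0$. Consequently $\ell_0+\ell_1\ge\pi$.

Take $0<s_i<\ell_i$, apply (2.2) with $p=\gamma_i(s_i)$, and add the constant $b_i(p)$ to $\beta$. This gives smooth functions $\beta_i\ge b_i$ near $x$, with equality at $x$, such that
$$\Delta\beta_i(x)\le2u^2\cot s_i,\qquad \Delta(\beta_0+\beta_1)(x)\le2u^2\,\frac{\sin(s_0+s_1)}{\sin s_0\,\sin s_1}. \tag{2.3}$$
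The last expression can be made negative if $\ell_0+\ell_1>\pi$, and arbitrarily small if $\ell_0+\ell_1=\pi$. Hence $m$ is superharmonic in $G$ in the barrier sense. By Calabi's strong maximum principle [Cal], the closed set $\{m=m_0\}$ is open. Thus $m\equiv m_0$ and $G=D$.

Now $\beta_0+\beta_1$ has a local minimum at $x$, so (2.3) forces $\ell_0+\ell_1=\pi$. Every $x\in D$ therefore lies on a straight segment $\gamma_0\cup\gamma_1$ of length $\pi$ joining the edges. The function $r$ is arclength on this segment, and $\ell_0=r(x)$.

Put $F=2u^2\cot r$, which is locally Lipschitz. By (2.3), $\Delta b_0\le F$ and $\Delta(-b_0)=\Delta b_1\le-F$ in the barrier sense. If $z$ is a local classical solution of $\Delta z=F$, then $b_0-z$ is both superharmonic and subharmonic, hence harmonic. So $b_0\in C^{2,\alpha}$ and $\Delta b_0=F$.

The vectors $u^{-2}\nabla b_0$ and $\nabla r$ have norm at most one and unit component along the segment. They therefore agree wherever $\nabla r$ exists, and bootstrapping shows that $r$ and $b_0$ are smooth.

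Apply Lemma 2 to $\beta=b_0$, for which $h=2\cot r$. The left side equals $-2$, whence $\lambda_1=1$ and $q=0$. The closed surface $\{r=\pi/2\}$ is thus totally umbilic. The flow of $\nabla r$ along the straight segments identifies $D$ with the product of this surface and $(0,\pi)$. The surface is therefore connected, so it is a sphere, and $D$ is a round shell. ∎

Part b) is proved in Section IV. First we determine how much of the convexity in statement 2 is needed.

**Corollary 3:** *Let $\Omega\subset\mathbb R^3$ be a closed connected $C^2$ surface. The following are equivalent:*

*(i) Every parallel layer with outer edge $\Omega$ has $\lambda_1$ no larger than that of the round shell with the same outer area and volume.*

*(ii) $\int_\Omega H\ge\sqrt{16\pi|\Omega|}$.*

*When they hold, equality in (i) occurs only for spheres.*

*Proof.* Normalize $|\Omega|=4\pi$, put $I=\int_\Omega H$, and let $d'$ be the thickness of the round shell. The inner parallel surface at distance $t$ has area $4\pi-It+2\pi\chi(\Omega)t^2$.

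If $I\ge8\pi$, this is at most $4\pi(1-t)^2$, so $d'\le d$. Theorem 1a) gives $\lambda_1\le\pi^2/d^2\le\pi^2/d'^2$, together with the case of equality.

If $I<8\pi$, then $d'=d+(1-I/8\pi)d^2+O(d^3)$, so $\pi^2/d^2-\pi^2/d'^2\to+\infty$ as $d\to0$. Since $q$ stays bounded, (2.1) shows that (i) fails for small $d$. ∎

## III. The effective potential on a hypersurface selected by the ground state

The operator $-\Delta+q$ usually arises as an approximation for thin layers. Here we show that it controls $\lambda_1$ at every thickness, if it is placed on a suitable hypersurface inside $D$. In high dimensions that hypersurface may have singularities.

Call a bounded open set $E$ *nearly smooth* if $\partial E$ is the disjoint union of

- a smooth hypersurface $\Sigma$ of bounded mean curvature, with $E$ locally on one side of it, and
- a compact set $Z$ of Hausdorff dimension at most $\nu-7$, empty if $\nu\le6$.

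**Proposition 4:** *Let $W$ be smooth and nonincreasing on $[0,d]$, and let $\Lambda_W$ be the lowest Dirichlet eigenvalue of $-d^2/dt^2+W$ there. Let $u>0$ be smooth on $D$, and let $\varepsilon>0$. Then there is a nearly smooth $E\supset K$, with $\partial E\subset\{0<r<d\}$, such that for all $\eta\in C_c^\infty(\Sigma)$,*
$$\int_\Sigma\big(|\nabla\eta|^2+q\eta^2\big)\ \ge\ \int_\Sigma\Big(-\frac{\Delta u}{u}+W(r)-\Lambda_W-\varepsilon\Big)\eta^2. \tag{3.1}$$

*Proof.* Let $f$ be the one-dimensional ground state and $y=f'/f$. Then $y'+y^2=W-\Lambda_W$, and hence $(f^2y')'=f^2W'\le0$. Since $f^2y'\to-f'(0)^2$ at $0$, we have $y'<0$. Also $y\to+\infty$ at $0$ and $y\to-\infty$ at $d$.

By mollifying $r$ and composing with an affine map, we obtain a smooth function $\tau$ with the following properties: $0$ and $d$ are regular values, $\tau<0$ on $K$, $\tau>d$ where $r\ge d$, and $|\nabla\tau|\le\theta$ for a constant $\theta>1$. Both $\theta-1$ and $\sup_{r\le d}|\tau-r|$ can be made arbitrarily small. On $\{0<\tau<d\}$ put $h=2\theta y(\tau)$. For a good enough approximation,
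$$\tfrac14h^2-\tfrac12|\nabla h|\ \ge\ \theta^2\big(W(\tau)-\Lambda_W\big)\ \ge\ W(r)-\Lambda_W-\varepsilon. \tag{3.2}$$

Let $X=\nabla\tau/|\nabla\tau|$ near the levels $0$ and $d$. For small $\delta$, the function $\operatorname{div}(u^2X)-hu^2$ is negative on $\{0<\tau\le2\delta\}$ and positive on $\{d-2\delta\le\tau<d\}$. Minimize
$$\int_{\partial^*E}u^2-\int_{E\cap\{\tau>\delta\}}hu^2$$
over sets of finite perimeter with $\{\tau<\delta\}\subset E\subset\{\tau<d-\delta\}$. A minimizer exists by compactness and lower semicontinuity.

The divergence theorem for $u^2X$ shows that adjoining $\{\tau<2\delta\}$, or removing $\{\tau>d-2\delta\}$, strictly lowers the functional unless it changes $E$ by a null set. So the minimizer does not touch the constraints.

Because $u$ is smooth and positive, $E$ minimizes Euclidean perimeter in balls of small radius $\rho$ up to an error $O(\rho^{\nu+1})$. The boundary of such a set is $C^{1,\alpha}$ outside a set $Z$ as described above [Tam]. With $w=\log u$ and $n$ the outward normal, the Euler equation is
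$$H+2w_n=h .$$
Hence the regular part $\Sigma$ is smooth and $H$ is bounded.

The second variation with normal speed $\phi\in C_c^\infty(\Sigma)$ gives
$$0\le\int_\Sigma u^2\Big(|\nabla\phi|^2+\big(2\nabla^2w(n,n)-|A|^2-h_n\big)\phi^2\Big).$$
Put $\phi=\eta/u$ and substitute
$$\nabla^2w(n,n)=\frac{\Delta u}{u}-|\nabla_\parallel w|^2-w_n^2-\Delta_\Sigma w-Hw_n .$$
Integrating the term with $\Delta_\Sigma w$ by parts and using $2w_n^2+2Hw_n=\frac12h^2-\frac12H^2$, we find
$$0\le\int_\Sigma\Big[2|\nabla\eta|^2-|\nabla\eta-\eta\nabla_\parallel w|^2+\Big(2q+2\frac{\Delta u}u-\frac{h^2}2-h_n\Big)\eta^2\Big].$$
Dropping the negative square and using (3.2) yields (3.1). ∎

## IV. A sharp bound for a Schrödinger operator depending on curvature

On a sphere centered at the origin, $q=c|x|^{-2}$. The next theorem says that no hypersurface surrounding the origin does better in the spectral sense.

**Theorem 5:** *Let $\nu\ge3$, and let $E$ be nearly smooth and contain the origin. Then there is no $\varepsilon>0$ such that*
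$$\int_\Sigma\Big(|\nabla\eta|^2+\big(q-c|x|^{-2}\big)\eta^2\Big)\ge\varepsilon\int_\Sigma\eta^2\qquad\text{for all }\eta\in C_c^\infty(\Sigma). \tag{4.1}$$

*Remark.* When $Z$ is empty, this follows from Llarull's inequality and a conformal change of metric. The idea of sending the singular set to infinity conformally is taken from the work of Bi, Hao, He, Shi, and Zhu and of Brendle and Wang on the positive mass theorem; see [BiZh], [WWXZ], and the references there. We give a direct construction.

Write $S$ for scalar curvature. We use the following result, which combines Llarull's curvature estimate [Lla] with the index theorem and spectral estimate of Cecchini and Zeidler ([CeZe], Sections 3–5):

*Let $X$ be a compact Riemannian spin manifold of even dimension $k$, possibly with boundary, and let $\mu\ge0$ be Lipschitz. Let $\Phi:X\to\mathbb S^k$ be smooth and constant near $\partial X\cup\operatorname{supp}\mu$, and let $s_i$ be the singular values of $d\Phi$. If*
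$$S>\sum_{i\ne j}s_is_j+4\big(|\nabla\mu|-\mu^2\big)_+\ \text{ a.e. in }X,\qquad \mu\ge|H_{\partial X}|\ \text{ on }\partial X, \tag{4.2}$$
*then $\deg\Phi=0$.*

Here the twisted Dirac operator with mass term $\mu$ and chiral boundary conditions has index proportional to $\deg\Phi$, and (4.2) makes it injective. We need a version for open manifolds of either parity. Below, $\|d\Phi\|$ is the operator norm.

**Lemma 6:** *Let $(M,g)$ be a connected spin manifold of dimension $\nu\ge3$ without boundary, and let $N>0$ be a smooth function such that $N^2g$ is complete. Let $\Phi:M\to\mathbb S^\nu$ be smooth, of nonzero degree, and equal to a point $p$ outside a compact set. Then somewhere*
$$S\le\nu(\nu-1)\|d\Phi\|^2+2|\nabla\log N|^2 .$$

*Proof of Lemma 6.* Suppose the opposite strict inequality holds everywhere. If $M$ is compact, take $X=M$ and $\mu=0$.

Otherwise completeness provides a smooth function $\sigma$, tending to $+\infty$ at infinity, with $|\nabla\sigma|\le N$ and with $\sigma<0$ on the closure of $\{\Phi\ne p\}$. For a large regular value $L$ and for $L'>L$, put
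$$X=\{\sigma\le L\},\qquad \mu=\frac{2N\min(\sigma_+,1)}{L'-\sigma}.$$
Where $\sigma>1$ we have $|\nabla\mu|\le\mu|\nabla\log N|+\mu^2/2$, and hence $4(|\nabla\mu|-\mu^2)\le2|\nabla\log N|^2$. On the compact set $\{\sigma\le1\}$ we have $|\nabla\mu|=O(1/L)$. Taking $L$ large and then $L'$ close to $L$, we obtain (4.2) with a positive margin and with $\nu(\nu-1)\|d\Phi\|^2$ in place of the sum. For even $\nu$ this is a contradiction.

For odd $\nu$, let $O_\alpha$ be the rotation in the plane of $(p,0)$ and $(0,1)$ which takes $(p\sin\alpha,\cos\alpha)$ to $(0,1)\in\mathbb S^{\nu+1}$. Let $\alpha(t)$ increase smoothly from $0$ to $\pi$ on $[0,1]$ and be constant near the endpoints. Then
$$\Phi'(x,t)=O_{\alpha(t)}\big(\Phi(x)\sin\alpha(t),\ \cos\alpha(t)\big)$$
defines a map $X\times\mathbb S^1\to\mathbb S^{\nu+1}$ of degree $\pm\deg\Phi$, which is constant where $\Phi=p$. If the circle is given length $\ell$, the singular values of $d\Phi'$ satisfy $\sum_{i\ne j}s_is_j\le\nu(\nu-1)\|d\Phi\|^2+O(1/\ell)$. For large $\ell$, (4.2) holds on the product, again a contradiction. ∎

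*Proof of Theorem 5.* Assume (4.1). In this proof $\nabla$ and $\Delta$ refer to the induced metric $g$ on $\Sigma$. As a two-sided hypersurface of Euclidean space, $\Sigma$ is spin.

Put $a=\frac{\nu-2}{4(\nu-1)}<\frac14$, so that $c=a\nu(\nu-1)$. The Gauss equation $S=H^2-|A|^2$ gives
$$aS-q=\frac{\nu|A|^2-H^2}{4(\nu-1)}\ge0 .$$
Therefore
$$Q(\eta):=\int_\Sigma\Big(|\nabla\eta|^2+(aS-c|x|^{-2})\eta^2\Big)\ge\varepsilon\int_\Sigma\eta^2. \tag{4.3}$$

Let $\Phi_0(x)=x/|x|$, so that $\|d\Phi_0\|\le|x|^{-1}$. Choose a regular value $e$ of $\Phi_0|_\Sigma$ outside the null set $\Phi_0(Z)$. The ray through $e$ starts in $E$ and eventually leaves it, so the signed number of preimages of $e$ is $1$.

We shall find a component $M$ of $\Sigma$, a map $\Phi$ as in Lemma 6, and positive functions $v,N$ on $M$, such that $N^2v^{4/(\nu-2)}g$ is complete and
$$\frac{(-\Delta+aS)v}{v}>c\|d\Phi\|^2+2a|\nabla\log N|^2. \tag{4.4}$$
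The metric $v^{4/(\nu-2)}g$ has scalar curvature $a^{-1}v^{-(\nu+2)/(\nu-2)}(-\Delta+aS)v$, so it will contradict Lemma 6.

If $Z=\emptyset$, take a component on which $\Phi=\Phi_0$ has nonzero degree, take $N=1$, and let $v$ be the ground state of $Q$ on that component. This finishes the proof for $\nu\le6$. From now on $Z\ne\emptyset$, so $\nu\ge7$.

*A function that blows up on $Z$.* Since $Z$ has $(\nu-6)$-dimensional measure zero, there are balls $B(z_j,\rho_j)$, with $z_j\in Z$ and $\sum\rho_j^{\nu-6}<\infty$, which cover each point of $Z$ infinitely often. The function
$$\Psi(x)=\sum_j\rho_j^{\nu-6}|x-z_j|^{3-\nu}$$
is smooth off $Z$, and
$$\Psi\ge2^{3-\nu}\rho_j^{-3}\quad\text{on }B(z_j,2\rho_j). \tag{4.5}$$
Thus $\Psi\to\infty$ at $Z$, and its sublevel sets in $\Sigma$ are compact. For $\rho=|x-z_j|$, direct differentiation on $\Sigma$ gives
$$-\Delta\rho^{3-\nu}\ge(\nu-3)\rho^{1-\nu}(1-|H|\rho).$$
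For every $k>0$ the right side is at least $k\rho^{3-\nu}-C_k$, with $C_k$ independent of $j$. Summing, we conclude that $-\Delta\Psi/\Psi\to+\infty$ at $Z$.

Fix a smooth contraction $F_t$, $0\le t\le1$, of $\mathbb S^\nu\setminus\{e\}$ from the identity to the point $-e$. On a neighborhood of $Z$, $\Phi_0$ stays away from $e$. Hence there is a constant $C_0>0$ such that, for every smooth $\xi$ with values in $[0,1]$,
$$c\,\|d(F_\xi(\Phi_0))\|^2\le C_0(1+|\nabla\xi|^2) \tag{4.6}$$
on that neighborhood. Put
$$Y=18C_0+9\sup H^2+|\nabla\log\Psi|^2 .$$

*A Hardy inequality for $Q$.* Since $aS\ge\frac12q-\frac18H^2$, (4.1) implies $Q(\eta)\ge\frac12\int|\nabla\eta|^2-C\int\eta^2$. The ground-state substitution with $\Psi^{1/2}$ gives
$$\int|\nabla\eta|^2\ge\int\Big(\frac14|\nabla\log\Psi|^2-\frac{\Delta\Psi}{2\Psi}\Big)\eta^2 .$$
It follows that $Q(\eta)\ge\int(Y/8-V)\eta^2$ for some bounded $V\ge0$ of compact support in $\Sigma$. Combined with (4.3), this gives $Q(\eta)\ge2\delta\int Y\eta^2$ for some $0<\delta<1/72$.

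Let $\vartheta$ be a smooth function of $\log\Psi$ which vanishes on $\operatorname{supp}V$ and rises to $\pi/2$ so slowly that $|\nabla\vartheta|^2\le\delta Y$. Then
$$Q(\eta)=Q(\eta\cos\vartheta)+Q(\eta\sin\vartheta)-\int|\nabla\vartheta|^2\eta^2\ \ge\ \int\omega Y\eta^2, \tag{4.7}$$
where $\omega=2\delta\cos^2\vartheta+\frac18\sin^2\vartheta-\delta>0$. Choose $T$ so large that on $\{\Psi\ge T\}$ we have $\omega>1/9$, $\Delta\Psi<0$, and (4.6).

*The choice of $\Phi$, $N$, and $v$.* Let $\xi$ be a smooth function of $\log\Psi$ which vanishes for $\Psi\le T$ and rises to $1$ so slowly that $18C_0|\nabla\xi|^2\le|\nabla\log\Psi|^2$. Set $\Phi=F_\xi(\Phi_0)$ on $\{\Psi>T\}$ and $\Phi=\Phi_0$ elsewhere. This map is constant outside a compact set, and the preimages of $e$ are unchanged. It therefore has nonzero degree on some component $M$ of $\Sigma$.

Let $N$ be a smooth nondecreasing function of $\Psi$, equal to $1$ for $\Psi\le T$ and to a multiple of $\Psi^{1/3}$ for large $\Psi$, with $|\nabla\log N|\le\frac13|\nabla\log\Psi|$. The right side of (4.4) is at most $c|x|^{-2}$ where $\Psi\le T$, and at most $Y/18+Y/18$ elsewhere. So it is everywhere less than $c|x|^{-2}+\omega Y$.

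A nonnegative Schrödinger operator with smooth potential on a connected manifold has a smooth positive supersolution, by the exhaustion argument of [FiSc]. By (4.7) there is thus $v>0$ on $M$ with
$$(-\Delta+aS)v\ge(c|x|^{-2}+\omega Y)v ,$$
and (4.4) follows.

*Completeness.* On $\{\Psi>T\}$ we have $\omega Y>H^2\ge aS$, so $v$ is superharmonic there. For $t>0$ the proper function $v+t\Psi$ must then take its minimum over $M$ in the compact set $M\cap\{\Psi\le T\}$. Letting $t\to0$ gives $\inf_Mv>0$.

A divergent path of finite length in $N^2v^{4/(\nu-2)}g$ would therefore have finite Euclidean length, and would converge to some $z\in Z$. For infinitely many $j$ we have $z\in B(z_j,\rho_j)$, and the final arc of Euclidean length $\rho_j$ then lies in $B(z_j,2\rho_j)$. By (4.5), the length of this arc in the new metric is bounded below by a positive constant independent of $j$. Since $\rho_j\to0$, this is impossible for a path of finite length. ∎

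*Proof of Theorem 1b).* Center the ball at the origin and take $W(t)=c(R+t)^{-2}$, so that $\Lambda_W=\Lambda(R,d)$. On $D$ we have $R+r\le|x|$, and hence
$$P:=W(r)-c|x|^{-2}\ge0 .$$

Suppose either that $\lambda_1(D)>\Lambda_W$, or that $\lambda_1(D)=\Lambda_W$ and $P\not\equiv0$. In both cases there is $P_0\in C_c^\infty(D)$, with $0\le P_0\le P$, for which the lowest eigenvalue of $-\Delta+P_0$ is $\Lambda_W+2\varepsilon$ with $\varepsilon>0$. Apply Proposition 4 to its ground state. The coefficient on the right of (3.1) is
$$\varepsilon+W(r)-P_0\ \ge\ \varepsilon+c|x|^{-2},$$
contrary to Theorem 5.

Thus $\lambda_1(D)\le\Lambda(R,d)$, and equality forces $r=|x|-R$ on $D$. In that case $\partial K$ lies on the sphere of radius $R$, so $K$ is the ball and $D$ contains the round shell. A connected open set properly containing that shell has a strictly smaller eigenvalue, so $D$ equals it. ∎

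## V. The area constraint in higher dimensions

The conjecture of [ExHaLo] can be read in two ways. With the volume and the area of a convex outer edge fixed, the round shell remains optimal for every $\nu$. The proof in [ExHaLo] applies once Minkowski's inequality is replaced by that of Alexandrov and Fenchel (compare [PaPiTr]). With the area and the thickness fixed, the answer depends on the dimension.

**Theorem 7:** *a) Let $\nu\ge4$ and $d>0$. For every sufficiently large prescribed area of the inner edge, or of the outer edge, some parallel layer of thickness $d$ has larger $\lambda_1$ than the round one. Its edges can be taken smooth and strictly convex, with principal curvatures less than $1/d$.*

*b) Let $\nu=3$, and let $D$ be an annular domain with $K$ connected. Suppose that $K$ has the volume of a ball of radius $R>0$, or that $K$ is a convex body with the surface area of that ball. Then*
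$$\lambda_1(D)\le\frac{\pi^2}{d^2}+\frac1{R^2}.$$

*Proof.* a) Let $B_L$ be the solid spheroid with semiaxes $d,\dots,d,L$, where $L>d$, and let
$$D=\{x:\ d<\operatorname{dist}(x,B_L)<2d\}.$$
The principal radii of $\partial B_L$ are $\rho_1$, with multiplicity $\nu-1$, and $\rho_2$, where $0<\rho_1\le\min(d,\rho_2)$. The corresponding curvatures $\alpha,\beta$ of the parallel hypersurfaces in $\overline D$ satisfy $0<\beta\le\alpha<1/d$ and $\alpha\ge1/(3d)$. Hence
$$4q=(\nu-1)(\nu-3)\alpha^2+2(\nu-1)\alpha\beta-\beta^2\ge\frac1{3d^2},$$
and (2.1) gives $\lambda_1(D)\ge(\pi^2+\frac1{12})/d^2$ for all $L$.

The areas of both edges increase continuously to infinity with $L$. So does the inner radius $R$ of the competing round shell, whose eigenvalue is at most $\pi^2/d^2+c/R^2$.

b) Let $0<\lambda<\lambda_1(D)-\pi^2/d^2$; if there is no such $\lambda$, we are done. Proposition 4, with $W=0$ and $u$ the ground state, gives a smooth closed hypersurface on which $-\Delta+q\ge\lambda$. One of its components $M$ encloses $K$. By the isoperimetric inequality, or by projection onto $K$ in the convex case, $|M|\ge R^3|\mathbb S^3|$.

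In the first principal direction the Ricci curvature of $M$ is
$$\kappa_1(\kappa_2+\kappa_3)=2q+\tfrac12\kappa_1^2+\tfrac12(\kappa_2-\kappa_3)^2,$$
and similarly in the other two. Its least eigenvalue $\mathrm{Ric}_{\min}$ therefore satisfies $-2\Delta+\mathrm{Ric}_{\min}\ge2\lambda$. Antonelli and Xu [AnXu] proved that a closed connected three-manifold with this property has volume at most $\lambda^{-3/2}|\mathbb S^3|$. Thus $\lambda\le R^{-2}$. ∎

Part b) shows that the mechanism of a), a fixed gap above $\pi^2/d^2$ for arbitrarily large convex layers, is absent when $\nu=3$. It falls short of an isoperimetric theorem, since the round shell has eigenvalue about $\pi^2/d^2+\frac34R^{-2}$ for $d\ll R$. Whether the round shell is optimal among parallel layers in $\mathbb R^4$ of given area and thickness remains open.

## References

[ABGP] T. V. Anoop, V. Bobkov, M. Ghosh, and O. Pochinka, On the Hersch–Weinberger inequality in higher dimensions, arXiv:2605.25182.

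[AnXu] G. Antonelli and K. Xu, New spectral Bishop–Gromov and Bonnet–Myers theorems and applications to isoperimetry, arXiv:2405.08918.

[BiZh] Y. Bi and J. Zhu, Positive scalar curvature obstructions via singular dimension descent, arXiv:2606.20528.

[Cal] E. Calabi, An extension of E. Hopf's maximum principle with an application to Riemannian geometry, *Duke Math. J.* **25** (1958) 45–56.

[CeZe] S. Cecchini and R. Zeidler, Scalar and mean curvature comparison via the Dirac operator, *Geom. Topol.* **28** (2024) 1167–1212.

[ChSu] X. Chai and Y. Sun, Band width estimates with lower spectral curvature bounds, arXiv:2504.10142; Some rigidity theorems for spectral curvature bounds, arXiv:2604.04052.

[ChLi] O. Chodosh and C. Li, Generalized soap bubbles and the topology of manifolds with positive scalar curvature, *Ann. of Math.* **199** (2024) 707–740.

[DHMT] J. Dalphin, A. Henrot, S. Masnou, and T. Takahashi, On the minimization of total mean curvature, *J. Geom. Anal.* **26** (2016) 2729–2750.

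[DuExKr] P. Duclos, P. Exner, and D. Krejčiřík, Bound states in curved quantum layers, *Commun. Math. Phys.* **223** (2001) 13–28.

[ExHaLo] P. Exner, E. M. Harrell, and M. Loss, Optimal eigenvalues for some Laplacians and Schrödinger operators depending on curvature, *Oper. Theory Adv. Appl.* **108** (1999) 47–58.

[Fis] D. Fischer-Colbrie, On complete minimal surfaces with finite Morse index in three manifolds, *Invent. Math.* **82** (1985) 121–132.

[FiSc] D. Fischer-Colbrie and R. Schoen, The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature, *Comm. Pure Appl. Math.* **33** (1980) 199–211.

[Gro] M. Gromov, Four lectures on scalar curvature, arXiv:1908.10612.

[Her] J. Hersch, The method of interior parallels applied to polygonal or multiply connected membranes, *Pacific J. Math.* **13** (1963) 1229–1238.

[HKKZ] S. Hirsch, D. Kazaras, M. Khuri, and Y. Zhang, Spectral torical band inequalities and generalizations of the Schoen–Yau black hole existence theorem, *Int. Math. Res. Not.* (2024).

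[Jin] X. Jin, Conformal Ricci curvature and spectral estimates, arXiv:2609.02104.

[Lla] M. Llarull, Sharp estimates and the Dirac operator, *Math. Ann.* **310** (1998) 55–71.

[PaPiTr] G. Paoli, G. Piscitelli, and L. Trani, Sharp estimates for the first $p$-Laplacian eigenvalue and for the $p$-torsional rigidity on convex sets with holes, *ESAIM Control Optim. Calc. Var.* **26** (2020) 111.

[QL] Quantum layer conjecture and a theorem of White, preprint, arXiv:2612.42433.

[ShYe] Y. Shen and R. Ye, On the geometry and topology of manifolds of positive bi-Ricci curvature, arXiv:dg-ga/9708014.

[Sur] D. Suragan, A proof of the ovals conjecture, arXiv:2611.31665.

[Tam] I. Tamanini, Boundaries of Caccioppoli sets with Hölder-continuous normal vector, *J. Reine Angew. Math.* **334** (1982) 27–39.

[WWXZ] G. Wang, J. Wang, Z. Xie, and B. Zhu, Scalar-mean rigidity theorem and Llarull's theorem for nonspin manifolds, arXiv:2609.15907.
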